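\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\dif}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\mc}{\mathcal}

\title{Soergel bimodules and a $p$-DG braid group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Qi, Sussan and Yonezawa that the braid group acts on the relative $p$-homotopy category of a deformed Webster algebra. The braiding complexes are obtained from Rouquier complexes by an explicit matrix construction.
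\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Hopfological algebra \cite{Kho,Qi} categorifies quantum invariants at a prime root of unity by working in characteristic $p$ with a derivation $\dif$ such that $\dif^p=0$. Qi and Sussan \cite{QS16} treated the Burau representation in this way, using the Koszul dual of the zigzag algebra of Khovanov and Seidel \cite{KSe}.

Khovanov and Sussan \cite{KSu} deformed this Koszul dual algebra and obtained a braid group action on a homotopy category. Their action was generalized in \cite{KLSY} and interpreted geometrically in \cite{Web}. The non-cyclotomic form $W=W(n,1)$ of the deformation carries a $p$-differential \cite{Yon}. Qi, Sussan and Yonezawa \cite{QSY} defined $p$-complexes $T_i,T_i'$ of $p$-DG $W$-bimodules and proved the following result, stated in full as Theorem~\ref{main}.

\begin{thm*}
The functors $T_i$ and $T_i'$ on the relative $p$-homotopy category of $W$ are mutually inverse, and the $T_i$ satisfy the relations of the braid group on $n$ strands.
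\end{thm*}

Most of \cite{QSY} is devoted to diagrammatic bases for three bimodules $W_i$, $W_{i,i+1}$ and $W_i\otimes_WW_{i+1}\otimes_WW_i$. These bases yield a short exact sequence by a dimension count, its splittings come from \cite{KSu}, and the argument is completed along the lines of \cite{KR}.

In this note all of that computation is replaced by one formula. Let $S=\Bbbk[x_1,\dots,x_n,y]$ and $f_k=(y-x_1)\cdots(y-x_k)$. For an $S$-bimodule $X$, put
\[
\Phi(X)=\bigl\{\,(m_{kl})_{0\le k,l\le n}\ \bigm|\ m_{kl}\in X,\ \ m_{kl}f_l\in f_kX\,\bigr\}.
\]
Then $\Phi(S)=W$, and $\Phi$ sends products of Rouquier complexes to the corresponding products of braiding complexes for $W$. This follows from Lemma~\ref{key}, which uses only that $S$ is free of rank two over the invariants of a transposition. Since $\Phi$ is a functor on bimodules, it carries over maps, splittings and homotopies with no relations to check. What remains is a statement about a polynomial ring, and we prove it directly. No result of \cite{QSY} or \cite{KSu} is assumed.

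The idea of importing the braid relations from Soergel bimodules is due to Khovanov and Sussan \cite{KSu}. They construct a functor out of the diagrammatic Soergel category by generators and relations, and they identify projective modules over the cyclotomic algebra with singular Soergel bimodules. In our construction the pairs $f_kS\subset S$ take the place of those singular bimodules. The matrix form of $W$ is the polynomial representation of \cite{KSu,QSY} written in coordinates, and similar endomorphism rings occur in the work of Iyama and Wemyss \cite{IW}. The relations in Section~\ref{secrouquier} are Rouquier's \cite{Rou}, made equivariant in \cite{KR,QS22}; the cancellations there are the familiar ones, and are included to keep the proof complete. The contribution of this note is the functor $\Phi$ together with Lemma~\ref{key}.

\section{Functors on \texorpdfstring{$p$}{p}-complexes}

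Fix a field $\Bbbk$ of characteristic $p>0$. A \emph{$p$-DG algebra} $A$ is a graded $\Bbbk$-algebra with a derivation $\dif$ of degree two such that $\dif^p=0$. A \emph{$p$-DG module} or \emph{bimodule} is a graded module or bimodule with an operator $\dif$ of degree two which obeys the Leibniz rule and $\dif^p=0$. Morphisms preserve the grading and commute with $\dif$. We write $M\{r\}$ for $M$ with its grading raised by $r$.

\subsection{The extension functor}

A \emph{$p$-complex} in a $\Bbbk$-linear additive category is a sequence of objects and maps $\delta\colon X^k\to X^{k+1}$ with $\delta^p=0$. (In \cite{QSY} these homological degrees are doubled, which affects nothing below.) A morphism is \emph{null-homotopic} if it has the form
\begin{equation}\label{null}
\sum_{a=0}^{p-1}\delta^{a}h\,\delta^{p-1-a}=\mathrm{ad}_\delta^{\,p-1}(h).
\end{equation}
As for ordinary complexes, the homotopy category is triangulated, and its distinguished triangles are those isomorphic to the triangles of termwise split short exact sequences \cite[Lemma 4.3]{Qi}. Tensor products of $p$-complexes carry the differential $\delta\otimes1+1\otimes\delta$. They preserve null-homotopic maps in each variable, since $\mathrm{ad}_\delta(h\otimes1)=\mathrm{ad}_\delta(h)\otimes1$, and likewise on the other side.

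The \emph{$p$-extension} $\mc P(X)$ of an ordinary complex $X$ is defined in \cite[Section 2.1]{QS22}. It has $X^{2k}$ in degree $kp$, followed by $p-1$ copies of $X^{2k+1}$ joined by identity maps, and its other maps are the differentials of $X$. The additive functor $\mc P$ clearly preserves termwise split short exact sequences.

It also preserves null-homotopic maps \cite[Lemma 2.2]{QS22}. Indeed, given $dh+hd\colon X\to Y$, use $h$ to map $X^{2k}$ to the first copy of $Y^{2k-1}$ and the last copy of $X^{2k+1}$ to $Y^{2k}$, and use zero on the other copies. On each term only two summands of \eqref{null} survive, and they are $dh$ and $hd$.

\begin{lem}\label{tensor}
Let $\Sigma$ and $Y$ be bounded complexes of $p$-DG $A$-bimodules, with $\Sigma$ concentrated in degrees $-1,0$ or in degrees $0,1$. Then $\mc P(\Sigma)\otimes_A\mc P(Y)$ and $\mc P(\Sigma\otimes_AY)$ are homotopy equivalent $p$-complexes of $p$-DG bimodules.
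\end{lem}

\begin{proof}
Write $\Sigma=(M\xrightarrow{g}N)$, and regard $M,N$ as complexes in degree zero. There is a distinguished triangle beginning with $M\xrightarrow{g}N\to\Sigma$ in the first case, and with $\Sigma\to M\xrightarrow{g}N$ in the second. The functors $\mc P(-)\otimes_A\mc P(Y)$ and $\mc P(-\otimes_AY)$ preserve null-homotopic maps and termwise split exact sequences. So each sends these two arrows to the beginning of a distinguished triangle. Both send $g$ to $g\otimes1\colon M\otimes_A\mc P(Y)\to N\otimes_A\mc P(Y)$, and one arrow of a distinguished triangle determines the remaining object up to isomorphism.
\end{proof}

\subsection{Relative equivalences}\label{secrelative}

\begin{defn}
The \emph{relative $p$-homotopy category} $\mc C^\dif(A,\dif_0)$ is the Verdier quotient of the homotopy category of $p$-complexes of $p$-DG $A$-modules by the objects which become contractible when $\dif$ is forgotten.

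A morphism of complexes, or of $p$-complexes, of $p$-DG (bi)modules is a \emph{relative equivalence} if it becomes a homotopy equivalence when $\dif$ is forgotten. We write $X\simeq Y$ if $X$ and $Y$ are joined by a zigzag of relative equivalences.
\end{defn}

Relative equivalences of $p$-complexes of modules are invertible in $\mc C^\dif(A,\dif_0)$. Tensor products and $\mc P$ preserve homotopies and commute with forgetting $\dif$, so they preserve $\simeq$. For the same reason, a $p$-complex $X$ of $p$-DG bimodules defines an endofunctor $X\otimes_A-$ of $\mc C^\dif(A,\dif_0)$, and $X\simeq Y$ gives an isomorphism of the two functors.

\begin{lem}\label{cancel}
Let $0\to X\to Y\to Z\to0$ be an exact sequence of complexes of $p$-DG bimodules which splits termwise when $\dif$ is forgotten. If $X$ is a two-term complex with bijective differential, then $Y\simeq Z$. If $Z$ is such a complex, then $X\simeq Y$.
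\end{lem}

\begin{proof}
Without $\dif$, the sequence gives a distinguished triangle with one contractible term.
\end{proof}

\section{The deformed Webster algebra}

\subsection{Generators and differential}

Let $S=\Bbbk[x_1,\dots,x_n,y]$, with variables of degree two, $\dif x_j=x_j^2$ and $\dif y=y^2$. Put
\[
z_j=y-x_j,\qquad f_k=z_1z_2\cdots z_k,\qquad f_0=1 .
\]
Since $\dif z_j=(y+x_j)z_j$, we have $\dif f_k\in f_kS$.

\begin{defn}
The algebra $W=W(n,1)$ is generated over the central subalgebra $S$ by orthogonal idempotents $e_0,\dots,e_n$ with sum $1$, and by elements $\psi_1,\dots,\psi_n$ of degree one, subject to
\[
\psi_je_{j-1}=e_j\psi_j,\qquad \psi_je_j=e_{j-1}\psi_j,\qquad \psi_je_k=0\ \ (k\ne j-1,j),\qquad \psi_j^2=z_j(e_{j-1}+e_j).
\]
Its differential extends that of $S$ by $\dif e_k=0$ and $\dif\psi_j=x_j\psi_je_{j-1}+y\psi_je_j$.
\end{defn}

This is the algebra of \cite{QSY}, where $e_k$ is drawn with $k$ red strands to the left of the black one. For $|j-l|>1$ the relation $\psi_j\psi_l=\psi_l\psi_j$ is automatic, as both sides vanish. The sign of $\psi_j^2$ follows the diagrammatic relations of \cite{QSY}. The opposite sign gives an isomorphic $p$-DG algebra, by negating each $\psi_je_{j-1}$.

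\subsection{A matrix description}

From now on, \emph{the left and right actions of $y$ on every $S$-bimodule are assumed to agree}. For a $p$-DG $S$-bimodule $X$, let $\Mat(X)=\bigoplus_{k,l=0}^nXE_{kl}$ be the space of matrices with entries in $X$. Set
\[
\deg(mE_{kl})=\deg m+l-k,\qquad \dif(mE_{kl})=\bigl(\dif m+(l-k)ym\bigr)E_{kl}.
\]
Matrix multiplication $\Mat(X)\times\Mat(Y)\to\Mat(X\otimes_SY)$ respects degrees and obeys the Leibniz rule. Also $\dif^p=0$, because in $\Mat(S)$ we have $\dif^pE_{kl}=c(c+1)\cdots(c+p-1)y^pE_{kl}=0$ for $c=l-k$.

\begin{defn}
Let $\Phi(X)\subset\Mat(X)$ be spanned by the elements $mE_{kl}$ with $mf_l\in f_kX$.
\end{defn}

Applying $\dif$ to an equation $mf_l=f_km'$ shows that $\Phi(X)$ is stable under $\dif$. If $mf_l\in f_kX$ and $m'f_r\in f_lY$, then $(m\otimes m')f_r\in f_k(X\otimes_SY)$. Hence $\Phi(S)$ is a $p$-DG algebra, $\Phi(X)$ is a $p$-DG bimodule over it, and multiplication gives a natural morphism of $p$-DG bimodules
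\begin{equation}\label{mu}
\mu_{X,Y}\colon\Phi(X)\otimes_{\Phi(S)}\Phi(Y)\lra\Phi(X\otimes_SY).
\end{equation}
The same formula defines $\Phi$ as an additive functor on graded bimodules without a differential. Therefore \emph{$\Phi$, applied termwise to complexes, preserves $\simeq$}.

\begin{prop}\label{matrix}
There is an isomorphism of $p$-DG algebras $W\cong\Phi(S)$, linear over $S$, with
\[
e_k\mapsto E_{kk},\qquad \psi_je_j\mapsto E_{j-1,j},\qquad \psi_je_{j-1}\mapsto z_jE_{j,j-1}.
\]
\end{prop}

\begin{proof}
These matrices satisfy the relations and have the right degrees. Their differentials are $0$, $yE_{j-1,j}$ and $x_jz_jE_{j,j-1}$, as required. View $W$ as a quotient of the path algebra over $S$ of the doubled line with vertices $0,\dots,n$. The relation for $\psi_j^2$ removes any backtracking, so $e_kWe_l$ is spanned over $S$ by the shortest path $\psi_{kl}$ from $l$ to $k$. The image of $\psi_{kl}$ is $E_{kl}$ if $k\le l$ and $(f_k/f_l)E_{kl}$ if $k>l$. These images form an $S$-basis of $\Phi(S)$.
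\end{proof}

We identify $W$ with $\Phi(S)$.

\section{Braiding complexes}

\subsection{Bimodules}

For $1\le i<n$, let $S^i\subset S$ be the subring of polynomials symmetric in $x_i,x_{i+1}$. It is stable under $\dif$, and it contains $f_k$ for every $k\ne i$. Each of $\{1,x_i\}$, $\{1,x_{i+1}\}$, $\{1,z_i\}$ and $\{1,z_{i+1}\}$ is a basis of $S$ over $S^i$.

Put $\hat e_i=1-e_i$. Let $W^i\subset\hat e_iW\hat e_i$ be the subalgebra generated by
\[
S^ie_k\ \ (k\ne i),\qquad \psi_j\ \ (j\ne i,i+1),\qquad \psi_i\psi_{i+1}e_{i+1},\qquad\psi_{i+1}\psi_ie_{i-1}.
\]
It is the image in $W$ of the algebra denoted $W((1^n)_{i,2},1)$ in \cite{QSY}. These generators have entries in $S^i$, and every path $\psi_{kl}$ with $k,l\ne i$ is a product of them. So Proposition~\ref{matrix} gives
\begin{equation}\label{Wi}
W^i=\hat e_iW\hat e_i\cap\Mat(S^i).
\end{equation}
The bimodule of \cite{QSY} and its Soergel counterpart are
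\[
W_i=W\hat e_i\otimes_{W^i}\hat e_iW,\qquad B_i=S\otimes_{S^i}S,
\]
both with the differential $\dif\otimes1+1\otimes\dif$. The next lemma is the main step of the proof.

\begin{lem}\label{key}
For every graded $S$-bimodule $X$, matrix multiplication is a bijection
\[
\theta_X\colon\Phi(X)\hat e_i\otimes_{W^i}\hat e_iW\lra\Phi(X\otimes_{S^i}S),\qquad mE_{kl}\otimes gE_{lr}\mapsto(m\otimes g)E_{kr}.
\]
\end{lem}

\begin{proof}
The map is balanced over $W^i$ by \eqref{Wi}. It lands in $\Phi(X\otimes_{S^i}S)$ because $f_l\in S^i$ for $l\neq i$. We prove bijectivity on one column $r$ at a time. Put $r^\pm=r$ if $r\ne i$, and $i^\pm=i\pm1$.

Let $U'\subset U$ be right $S^i$-modules. Each element of $U\otimes_{S^i}S$ is uniquely of the form $u\otimes1+v\otimes z_{i+1}$, and
\[
(u\otimes1+v\otimes z_{i+1})f_r=
\begin{cases}
uf_r\otimes1+vf_r\otimes z_{i+1}&\text{if }r\ne i,\\
uf_{i-1}\otimes z_i+vf_{i+1}\otimes1&\text{if }r=i.
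\end{cases}
\]
Since $\{1,z_{i+1}\}$ and $\{z_i,1\}$ are bases, it follows that
\begin{equation}\label{criterion}
(u\otimes1+v\otimes z_{i+1})f_r\in U'\otimes_{S^i}S\iff uf_{r^-}\in U'\ \text{ and }\ vf_{r^+}\in U'.
\end{equation}

The matrices $g_-=E_{r^-,r}$ and $g_+=z_{i+1}E_{r^+,r}$ lie in $\hat e_iWe_r$. Consider
\[
\Phi(X)e_{r^-}\oplus\Phi(X)e_{r^+}\xrightarrow{\ \alpha\ }\Phi(X)\hat e_i\otimes_{W^i}\hat e_iWe_r\xrightarrow{\ \theta_X\ }\Phi(X\otimes_{S^i}S)e_r,
\]
where $\alpha(\xi,\xi')=\xi\otimes g_-+\xi'\otimes g_+$. Take $U=S^i$ and $U'=f_kS^i$ in \eqref{criterion}, for each $k\ne i$. Together with \eqref{Wi}, this gives $\hat e_iWe_r=W^ig_-+W^ig_+$, so $\alpha$ is surjective. Now take $U=X$ and $U'=f_kX$, for each $k$. This says that $\theta_X\alpha$ is bijective. Hence $\alpha$ and $\theta_X$ are both bijective.
\end{proof}

Taking $X=S$ gives a bimodule isomorphism $\theta=\theta_S\colon W_i\to\Phi(B_i)$. It sends the generators $e_k\otimes e_k$, $k\ne i$, to $(1\otimes1)E_{kk}$. All these elements have degree zero and are killed by $\dif$, so $\theta$ is an isomorphism of $p$-DG bimodules.

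For $M=W_i$ or $B_i$, let $M^-$ be $M\{-2\}$ with the differential $m\mapsto\dif m-(x_i+x_{i+1})m$. Thus $W_i^-$ is the bimodule $W_i^{-e_1}\{-2\}$ of \cite{QSY}. The new differential is $p$-nilpotent, since on the generators its square is $2x_ix_{i+1}$ and its cube is zero. The same map $\theta$ is an isomorphism $W_i^-\cong\Phi(B_i^-)$.

\subsection{Bimodule maps}

Let $\pi_i\colon B_i\to S$ be multiplication, and put
\[
\Delta_i=x_i\otimes1-1\otimes x_{i+1}=1\otimes x_i-x_{i+1}\otimes1\in B_i .
\]
This element commutes with $S^i$. It also commutes with $x_i$, because $x_i\Delta_i=x_i\otimes x_i-x_ix_{i+1}\otimes1=\Delta_ix_i$. In $B_i^-$ we have
\[
\dif\Delta_i=x_i^2\otimes1-1\otimes x_{i+1}^2-x_i(x_i+x_{i+1})\otimes1+1\otimes x_{i+1}(x_i+x_{i+1})=0.
\]
So $1\mapsto\Delta_i$ defines a morphism $\eta_i\colon S\to B_i^-$ of $p$-DG bimodules.

The corresponding maps in \cite{QSY} are the multiplication $\epsilon_i\colon W_i\to W$ and the map $\iota_i\colon W\to W_i^-$ with
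\[
\iota_i(e_k)=x_ie_k\otimes e_k-e_k\otimes x_{i+1}e_k\quad(k\ne i),\qquad
\iota_i(e_i)=e_i\psi_{i+1}\otimes\psi_{i+1}e_i-e_i\psi_i\otimes\psi_ie_i .
\]
Clearly $\epsilon_i=\Phi(\pi_i)\theta$. Moreover $\theta$ sends the element $\iota_i(e_k)$ to $\Delta_iE_{kk}$ for every $k$; for $k=i$ this is the identity $1\otimes z_{i+1}-z_i\otimes1=\Delta_i$. Hence $\iota_i=\theta^{-1}\Phi(\eta_i)$. In particular, $\iota_i$ is well defined and commutes with $\dif$.

Form the following complexes, with $W$ and $S$ in homological degree zero:
\[
\Sigma_i=(W_i\xrightarrow{\epsilon_i}W),\qquad \Sigma_i'=(W\xrightarrow{\iota_i}W_i^-),\qquad
F_i=(B_i\xrightarrow{\pi_i}S),\qquad F_i'=(S\xrightarrow{\eta_i}B_i^-).
\]

\begin{prop}\label{transfer}
Any tensor product over $W$ of complexes $\Sigma_i,\Sigma_i'$ is isomorphic, as a complex of $p$-DG bimodules, to $\Phi$ of the corresponding tensor product over $S$ of complexes $F_i,F_i'$.
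\end{prop}

\begin{proof}
We have just seen that $\Sigma_i\cong\Phi(F_i)$ and $\Sigma_i'\cong\Phi(F_i')$. The map $\mu_{X,S}$ of \eqref{mu} is clearly bijective. Under the identifications
\[
\Phi(X)\otimes_WW_i=\Phi(X)\hat e_i\otimes_{W^i}\hat e_iW,\qquad X\otimes_SB_i=X\otimes_{S^i}S,
\]
we have $\mu_{X,B_i}\circ(1\otimes\theta)=\theta_X$. So $\mu_{X,B_i}$ is bijective by Lemma~\ref{key}, and so is $\mu_{X,B_i^-}$, which has the same underlying map. By naturality, $\mu$ is an isomorphism $\Phi(X)\otimes_W\Phi(F)\cong\Phi(X\otimes_SF)$ for every complex $X$ and for $F=F_i$ or $F_i'$. Now induct on the number of factors.
\end{proof}

\subsection{Rouquier complexes}\label{secrouquier}

In this subsection juxtaposition denotes $\otimes_S$. Apart from normalizations and the passive variable $y$, the next proposition is found in \cite[Theorems 4.2, 4.4]{KR} in characteristic zero and in \cite[Section 3]{QS22} in characteristic $p$.

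\begin{prop}\label{rouquier}
The following relations hold between complexes of $p$-DG $S$-bimodules.
\begin{enumerate}
\item $F_iF_i'\simeq S\simeq F_i'F_i$.
\item $F_iF_j\simeq F_jF_i$ if $|i-j|>1$.
\item $F_iF_jF_i\simeq F_jF_iF_j$ if $|i-j|=1$.
\end{enumerate}
\end{prop}

\begin{proof}
As a bimodule, $B_iB_i=S\otimes_{S^i}S\otimes_{S^i}S$ is the direct sum of $N=S\otimes1\otimes S$ and $S\otimes x_i\otimes S$. Both summands are shifted copies of $B_i$. The first is stable under $\dif$, and remains so if either factor is replaced by $B_i^-$.

\smallskip
(1) The complex $F_iF_i'$ is
\[
B_i\xrightarrow{(-1\otimes\eta_i,\ \pi_i)}B_iB_i^-\oplus S\xrightarrow{(\pi_i\otimes1,\ \eta_i)}B_i^- .
\]
The differential of the subcomplex $N\to B_i^-$ is bijective. By Lemma~\ref{cancel}, we may pass to the quotient $B_i\to(B_iB_i^-/N)\oplus S$. This contains $S$ as a subcomplex. The further quotient $B_i\to B_iB_i^-/N$ sends $1\otimes1$ to $-1\otimes x_i\otimes1$, so it too has bijective differential. Lemma~\ref{cancel} gives $F_iF_i'\simeq S$. The same two steps apply to $F_i'F_i$, since $(\eta_i\otimes1)(1\otimes1)\equiv1\otimes x_i\otimes1$ modulo $N$.

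\smallskip
(2) Write $S=S'\otimes_\Bbbk S''$, where $S'=\Bbbk[x_i,x_{i+1}]$ and $S''$ is generated by the other variables. Both products are isomorphic to the tensor product over $\Bbbk$ of $F_i$, formed over $S'$, and $F_j$, formed over $S''$.

\smallskip
(3) Name the three variables involved $a,b,c$, so that $S^i$ is symmetric in $a,b$ and $S^j$ in $b,c$. Let $S^{ij}=S^i\cap S^j$ and $\Delta=b\otimes1-1\otimes c=\pm\Delta_j$. As a left $S^i$-module, $B_j$ has the basis $1\otimes1$, $1\otimes c$, $b\otimes1$, $b\otimes c$. From $c^2=(b+c)c-bc$ we get
\[
1\otimes c^2=b\otimes c+c\,(1\otimes c)-c\,(b\otimes1).
\]
Since $c\in S^i$, the elements $1\otimes1$, $1\otimes c$, $\Delta$, $1\otimes c^2$ form another basis, by a unitriangular change. On the other hand, $1,c,c^2$ span $S^i$ over $S^{ij}$. So the natural map $S^i\otimes_{S^{ij}}S^i\to B_j$ is injective, and its image $L$ satisfies
\begin{equation}\label{split}
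B_j=L\oplus S^i\Delta\qquad\text{as $S^i$-bimodules.}
\end{equation}
We have $\pi_j(L)=S^i$, $\pi_j(\Delta)=b-c$ and $S=S^i\oplus S^i(b-c)$. Thus $\pi_j$ induces a bijection $B_j/L\to S/S^i$.

Now apply $S\otimes_{S^i}-\otimes_{S^i}S$. We find that $B_{ij}=S\otimes_{S^{ij}}S$ embeds in $B_iB_jB_i$, compatibly with $\dif$, as a bimodule direct summand. We also find that $1\otimes\pi_j\otimes1$ maps $B_{ij}$ to $N$ and induces a bijection
\begin{equation}\label{quotient}
B_iB_jB_i/B_{ij}\lra B_iB_i/N .
\end{equation}
The complex $F_iF_jF_i$ is
\[
B_iB_jB_i\lra B_iB_j\oplus B_iB_i\oplus B_jB_i\lra B_i\oplus B_j\oplus B_i\lra S .
\]
Each nonzero component of its differential applies $\pi_i$ or $\pi_j$ to one factor, with the sign $(-1)^q$ if $q$ factors stand to the left of it. By \eqref{quotient} and Lemma~\ref{cancel}, we may pass to the subcomplex in which $B_iB_jB_i$ is replaced by $B_{ij}$ and $B_iB_i$ by $N$.

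There the differential maps $N\cong B_i$ to $B_i\oplus B_i$ by the split injection $m\mapsto(-m,m)$. By Lemma~\ref{cancel} again, we may divide by $N$ and its image, which identifies the two copies of $B_i$. The result is
\[
B_{ij}\xrightarrow{\ (\nu,\ \nu)\ }B_iB_j\oplus B_jB_i
\xrightarrow{\left(\begin{smallmatrix}-1\otimes\pi_j&\ \pi_j\otimes1\\ \pi_i\otimes1&\ -1\otimes\pi_i\end{smallmatrix}\right)}
B_i\oplus B_j\xrightarrow{\ (\pi_i,\ \pi_j)\ }S,
\]
where $\nu(g\otimes h)=g\otimes1\otimes h$. Exchanging $i$ and $j$ only reorders the summands of this complex. Hence it is also joined to $F_jF_iF_j$ by relative equivalences.
\end{proof}

\subsection{The braid group action}

The $p$-complexes of \cite{QSY} are
\[
T_i=\mc P(\Sigma_i)=\bigl(W_i\xrightarrow{=}\cdots\xrightarrow{=}W_i\xrightarrow{\epsilon_i}W\bigr),\qquad
T_i'=\mc P(\Sigma_i')=\bigl(W\xrightarrow{\iota_i}W_i^-\xrightarrow{=}\cdots\xrightarrow{=}W_i^-\bigr),
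\]
each with $p-1$ repeated terms. They act on $p$-complexes of $p$-DG $W$-modules by tensoring over $W$.

\begin{thm}\label{main}
For $1\le i,j\le n-1$, there are isomorphisms of endofunctors of $\mc C^\dif(W,\dif_0)$:
\begin{enumerate}
\item $T_i\circ T_i'\cong\Id\cong T_i'\circ T_i$,
\item $T_i\circ T_j\cong T_j\circ T_i$ if $|i-j|>1$,
\item $T_i\circ T_j\circ T_i\cong T_j\circ T_i\circ T_j$ if $|i-j|=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider a tensor product $T$ of $p$-complexes $T_i,T_i'$. Let $\Sigma$ be the corresponding product of the $\Sigma_i,\Sigma_i'$, and $F$ that of the $F_i,F_i'$. Repeated use of Lemma~\ref{tensor}, followed by Proposition~\ref{transfer}, gives
\[
T\simeq\mc P(\Sigma)\cong\mc P(\Phi(F)).
\]
Both $\Phi$ and $\mc P$ preserve $\simeq$, and $\mc P(\Phi(S))=W$. So the three relations of Proposition~\ref{rouquier} hold for the $p$-complexes of bimodules $T_i,T_i'$, with $W$ in place of $S$. By Section~\ref{secrelative}, they induce the stated isomorphisms of functors.
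\end{proof}

\end{document}
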